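\documentclass[oneside,12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\PR}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\scl}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Subcanonical points with prescribed gap sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weierstrass semigroup at the zero of a holomorphic differential with a single zero is symmetric, but not every symmetric semigroup arises in this way. We prove that every symmetric semigroup of genus $g$ and multiplicity at least $g-g/(48\log_2 g)$ does arise. More generally, a symmetric semigroup of multiplicity $m$ arises whenever $(g-m)\min\{\rho,\log_2 2r\}$ is less than a fixed multiple of $g$, where $r$ is the number of its positive elements below $g$ and $\rho$ is the number of runs that they form. The weights covered are as large as a constant times $g^2$. The proof constructs complete linear series with arbitrary vanishing sequence on curves of nearly the least possible genus, and passes from these to subcanonical points by two double covers.
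\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbf{C}$. Unless we say otherwise, a curve is smooth, projective and connected.

\begin{defn}
A point $p$ on a curve $C$ of genus $g\geq 2$ is \emph{subcanonical} if $(2g-2)p$ is a canonical divisor. We write $\scl_g\subseteq\mathcal{M}_{g,1}$ for the locus of such pairs $(C,p)$.
\end{defn}

Bullock \cite{Bul} asked which Weierstrass gap sequences occur on $\scl_g$. He found the gap sequence at the general point of each component, and all gap sequences for $g\leq 6$. We answer the question for all sequences whose first non-gap lies within $g/(48\log_2 g)$ of $g$: every one of them occurs.

\subsection{Main results}
For a set $A\subseteq\{0,1,\ldots,g-2\}$, put
\[
G_g(A)=\Big(\{1,\ldots,g-1\}\setminus\{g-1-a: a\in A\}\Big)\cup\{g+a:a\in A\}\cup\{2g-1\}.
\]
The set of gaps at any subcanonical point equals $G_g(A)$ for a unique $A$. Let $\scl_g(A)\subseteq\scl_g$ be the corresponding stratum. To a nonempty finite set $A$ of nonnegative integers we attach the numbers
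\[
d=1+\max A,\qquad r=\#A,\qquad \kappa(A)=d\cdot\min\{\rho,\ \log_2 2r\},
\]
where $\rho$ is the number of \emph{runs} of $A$, that is, of maximal blocks of consecutive integers. The first positive non-gap of $G_g(A)$ is $g-d$.

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. Let $A$ be any nonempty finite set of nonnegative integers.
\begin{enumerate}
\item For every $g\geq c\,\kappa(A)$, some curve of genus $g$ has a subcanonical point with gaps $G_g(A)$. Moreover $\dim\scl_g(A)\geq g-c\,\kappa(A)$.
\item The stratum $\scl_g(A)$ is nonempty for every $g\geq 48\,d\log_2 2d$.
\end{enumerate}
\end{thm}

The inequality $g>d$ is necessary. So the bound on $g$ is best possible up to a constant factor when $r$ or $\rho$ is bounded, and up to a factor of order $\log 2r$ in general. In terms of semigroups we obtain the following.

\begin{cor}\label{semigroups}
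Let $g\geq 4$. Every symmetric numerical semigroup of genus $g$ whose multiplicity $m$ satisfies
\[
m\geq g-\frac{g}{48\log_2 g}
\]
is the Weierstrass semigroup of a subcanonical point.
\end{cor}

The proof has two independent parts. In Section \ref{series} we show that any $A$ is the vanishing sequence of a \emph{complete} linear series on a curve of genus $O(\kappa(A))$. In Section \ref{covers} we show that such a series on a curve of genus $h$ yields a point of $\scl_g(A)$ for every $g\geq 24h+12r-3$. Section \ref{examples} contains examples and consequences.

We do not obtain a classification of all subcanonical gap sequences, and we do not know whether the logarithms above can be removed.

\subsection{Weierstrass points}
The \emph{Weierstrass semigroup} $S$ of a pointed curve $(C,p)$ of genus $g$ consists of the pole orders at $p$ of the functions regular on $C\setminus\{p\}$. It omits exactly $g$ positive integers, the \emph{gaps}. Its least positive element is its \emph{multiplicity}. If the gaps are $n_1<\cdots<n_g$, the numbers $n_i-i$ form the \emph{ramification sequence} of $p$, and their sum is the \emph{weight}.

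By Riemann--Roch, $p$ is subcanonical exactly when $S$ is \emph{symmetric}, meaning that for each integer $n$ exactly one of $n$ and $2g-1-n$ lies in $S$. A symmetric semigroup is therefore determined by
\[
A=\{g-1-n:\ n\in S,\ 0<n<g\}.
\]
Its gaps are $G_g(A)$, and its weight is $g-1+\sum_{a\in A}(2a+1)$.

\subsection{Theta characteristics}
For a line bundle $M$ on a curve $B$ and a point $q\in B$, let
\[
V_q(M)=\{\ord_q s:\ 0\neq s\in H^0(B,M)\}
\]
be the vanishing sequence of the complete series $|M|$. It has $h^0(M)$ elements.

A point $p$ is subcanonical when $L=\OO_C((g-1)p)$ is a theta characteristic, that is, a square root of $K_C$. An integer $n\leq g-1$ lies in $S$ if and only if $g-1-n\in V_p(L)$. Hence
\begin{equation}\label{criterion}
(C,p)\in\scl_g(A)\iff L^2\cong K_C\ \text{ and }\ V_p(L)=A\cup\{g-1\}.
\end{equation}
In this case $h^0(L)=r+1$, and the point is called odd or even according to the parity of this number.

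\subsection{Previous results}
Kontsevich and Zorich \cite{KZ} proved that for $g\geq4$ the locus $\scl_g$ has three components. One consists of hyperelliptic curves, and the other two consist of the odd and the even points on non-hyperelliptic curves. In our notation, the main theorem of \cite{Bul} says that the general points of the last two lie in $\scl_g(\emptyset)$ and $\scl_g(\{0\})$. Bastianelli and Pirola \cite{BP} bounded from below the dimension of the loci where $h^0((g-1)p)$ is larger. Ballico, Bastianelli and Benzo \cite{BBB} showed that this bound is attained when $g$ is large compared with the number of sections.

For arbitrary semigroups there are existence theorems of Eisenbud and Harris \cite{EH} and of Pflueger \cite{Pf18}, and Pflueger \cite{Pf13,Pf22} proved analogues for linear series with prescribed ramification. These results smooth a limit linear series by a dimension count, so they apply to sequences that impose $O(g)$ conditions. A typical subset of $\{0,\ldots,d-1\}$ imposes on the order of $d^2$ conditions, which limits such arguments to $d=O(\sqrt g)$. Gap sequences of much larger weight come from cyclic covers \cite{Bul,CPZ} and from Castelnuovo curves \cite{Pf16}, but they have a special arithmetic shape.

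In the other direction, St\"ohr and Torres \cite{Tor} found symmetric semigroups that occur on no curve, so some hypothesis is needed in Corollary \ref{semigroups}. Komeda \cite{Kom} showed that Hurwitz's problem of characterizing all Weierstrass semigroups reduces to the symmetric case.

Two of our tools are borrowed. The curves of Section \ref{covers} are spectral curves in the sense of \cite{BNR}, and the link between symmetric matrices and theta characteristics that underlies Proposition \ref{spectral} is classical (see \cite{Bea}). Lemma \ref{hash} is a form of the hashing argument of Fredman, Koml\'os and Szemer\'edi \cite{FKS}.

\section{Complete linear series with prescribed vanishing}\label{series}

Any set $A$ is the vanishing sequence of an incomplete series on $\PR^1$, spanned by monomials. The difficulty is to make the series complete while keeping the genus small. In this section we prove the following. All constants implied by $O(\cdot)$ are absolute.

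\begin{thm}\label{complete}
Let $A$ be a nonempty finite set of nonnegative integers. For each of the following bounds, there are a pointed curve $(B,q)$ whose genus $h$ satisfies that bound and a line bundle $M$ on $B$ with $V_q(M)=A$:
\begin{enumerate}
\item $h\leq 2d\log_2 d+1$;
\item $h\leq (d+2)(\rho+2)$;
\item $h=O(d\log_2 2r)$.
\end{enumerate}
\end{thm}

We will construct series in which each vanishing order can be deleted separately, by imposing one base point.

\begin{defn}
Let $a_1,\ldots,a_r$ be nonnegative integers, not necessarily distinct. A \emph{frame of type} $(a_1,\ldots,a_r)$ on a pointed curve $(B,q)$ consists of a line bundle $M$, a basis $s_1,\ldots,s_r$ of $H^0(B,M)$, and points $x_1,\ldots,x_r\in B\setminus\{q\}$, such that
\[
\ord_q s_i=a_i,\qquad\text{and}\qquad s_i(x_j)\neq 0\iff i=j.
\]
\end{defn}

If the $a_i$ are distinct, then $V_q(M)=\{a_1,\ldots,a_r\}$. The sections of $M(-x_j)$ are spanned by the $s_i$ with $i\neq j$. So we may delete any entries from the type of a frame without changing the pointed curve.

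\subsection{Arbitrary sets}

\begin{prop}\label{tower}
For every $n\geq0$ there is a frame of type $(0,1,\ldots,2^n-1)$ on a pointed curve of genus $(n-1)2^n+1$.
\end{prop}

\begin{proof}
We build a tower of double covers. At stage $n$ we have a pointed curve $(B,q)$ of the stated genus and a frame $(M,s_i,x_i)$, indexed by $0\leq i<2^n$, with $\ord_q s_i=i$. We also carry along two auxiliary pencils:
\begin{itemize}
\item[(a)] sections $u,v$ of a line bundle $H$, with divisors $2^nq$ and $\sum_i x_i$;
\item[(b)] sections $X,Y$ of a line bundle $P$ of degree $2^n$, with no common zero and with $\ord_qY=1$.
\end{itemize}
For $n=0$ take $B=\PR^1$, $M=\OO$, $H=P=\OO(1)$, and homogeneous coordinates $u=Y$ and $v=X$.

Given stage $n$, let $[X':Y']$ be coordinates on $\PR^1$. For general $\lambda,\mu\in\mathbf{C}$, let $B'\subset B\times\PR^1$ be the zero scheme of
\[
F=v\,(YX'^2+XY'^2)+u\,(\lambda X+\mu Y)\,X'Y',
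\]
which is a section of $(H\otimes P)\boxtimes\OO(2)$. We may assume that $\lambda X+\mu Y$ does not vanish at any zero of $vXY$.

By Bertini's theorem, $B'$ is smooth away from the points where
\[
uX'Y'=v\,(YX'^2+XY'^2)=0.
\]
Over $q$ the only such point is $q'=(q,[1:0])$. The restriction of $F$ to $B\times\{[1:0]\}$ is $vY$, which has a simple zero at $q$. So $B'$ is smooth at $q'$, with local coordinate $Y'/X'$. Any other such point has $u\neq0$ and $X'Y'=0$, and lies over a zero of $vXY$. The coefficient of $X'Y'$ in $F$ is nonzero there, so the restriction of $F$ to the fiber has a simple zero at that point. Thus $B'$ is smooth.

The three coefficients of $F$ have no common zero on $B$, so $B'\to B$ is finite of degree two. The only point over $q$ is $q'$, and therefore $B'$ is connected. By adjunction, $K_{B'}$ is the pullback of $K_B\otimes H\otimes P$. The genus of $B'$ is thus
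\[
2\big((n-1)2^n+1\big)-1+2^{n+1}=n2^{n+1}+1.
\]

Let $M'$ be the restriction of $M\boxtimes\OO(1)$ to $B'$. The kernel of the restriction map is $(M\otimes H^{-1}\otimes P^{-1})\boxtimes\OO(-1)$, which has no cohomology. Hence the sections
\[
s'_{2i}=s_iX',\qquad s'_{2i+1}=s_iY'
\]
form a basis of $H^0(B',M')$. Their orders at the ramification point $q'$ are $2i$ and $2i+1$. The fiber of $B'$ over $x_j$ has equation $X'Y'=0$, so it consists of the two points
\[
x'_{2j}=(x_j,[1:0]),\qquad x'_{2j+1}=(x_j,[0:1]).
\]
We have $s'_k(x'_l)\neq0$ if and only if $k=l$, so these data form a frame.

The pullbacks of $u$ and $v$ satisfy (a) at stage $n+1$. The sections $X'$ and $Y'$ satisfy (b), since the second projection $B'\to\PR^1$ has degree $\deg(H\otimes P)=2^{n+1}$.
\end{proof}

Choosing $n$ with $d\leq 2^n<2d$ and deleting entries, we obtain the following. It contains part (1) of Theorem \ref{complete}.

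\begin{cor}\label{dense}
Any list of distinct integers in $\{0,\ldots,d-1\}$ is the type of a frame on a pointed curve of genus at most $2d\log_2d+1$.
\end{cor}

\subsection{Sets with few runs}
The next lemma spreads out the orders of a frame, with an independent choice for each section.

\begin{lem}\label{product}
Suppose that a pointed curve $(B,q)$ of genus $h$ carries a frame of type $(a_1,\ldots,a_r)$. Let $e$ and $b$ be coprime positive integers, let $\ell\geq0$, and let $I_1,\ldots,I_r\subseteq\{0,\ldots,\ell\}$ be nonempty intervals. Then there are a pointed curve $(B',q')$ of genus at most
\[
(\ell+e+2)(3h+r+b+1)
\]
and a line bundle $M'$ on $B'$, such that $H^0(B',M')$ has a basis $\{s_{j,k}:1\leq j\leq r,\ k\in I_j\}$ with
\[
\ord_{q'}s_{j,k}=ea_j+bk.
\]
If each $I_j$ has a single element $k_j$, this basis belongs to a frame of type $(ea_j+bk_j)_{j}$.
\end{lem}

\begin{proof}
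Let $(M,s_j,x_j)$ be the frame. Let $t$ be a local coordinate at $q$, and let $w$ be an affine coordinate on $\PR^1$. We identify $H^0(\PR^1,\OO(k))$ with the polynomials in $w$ of degree at most $k$. Put $n=\ell+e+2$.

Write $I_j=[k_j^-,k_j^+]$, and let $Z_j$ be the divisor $k_j^-\cdot 0+(\ell-k_j^+)\cdot\infty$ on the line $\{x_j\}\times\PR^1$. A section of $\OO(\ell)$ vanishes on $Z_j$ exactly when it is a combination of the $w^k$ with $k\in I_j$. Let $f_j\in H^0(\OO(n))$ have divisor $Z_j+(n-\deg Z_j)\cdot 1$. Since $\deg Z_j\leq\ell<n$, we have $f_j(1)=0$.

\emph{The curve.} Let $D=x_1+\cdots+x_r+(b+1)q$, and let $N$ be a line bundle on $B$ of degree $2h+r+b+1$. Then $N(-D)$ has degree $2h$, so it is globally generated and has no $H^1$. After trivializing $N$ near $D$, we can therefore find sections $F$ of $N\boxtimes\OO(n)$ with
\[
F|_{\{x_j\}\times\PR^1}=f_j\quad\text{for all } j,\qquad F\equiv w^e+w^n-t^b\pmod{t^{b+1}}.
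\]
They form an affine space under $H^0(N(-D)\boxtimes\OO(n))$. Let $\Gamma\subset B\times\PR^1$ be the zero scheme of a general such $F$.

By Bertini's theorem, $\Gamma$ is smooth away from the fibers over $D$. It is also smooth over $x_j$. Indeed, $x_j$ has multiplicity one in $D$ and $N(-D)\boxtimes\OO(n)$ is globally generated, so at each of the finitely many zeros of $f_j$ the derivative of a general $F$ along $B$ is nonzero. Over $q$, the nonzero roots of $w^e+w^n$ are simple.

The only possible singular point is therefore $o=(q,0)$. Give $t$ weight $e$ and $w$ weight $b$. Then near $o$ the section $F$ is $w^e-t^b$ plus terms of higher weight. As $e$ and $b$ are coprime, $\Gamma$ has a single branch at $o$, on which $\ord t=e$ and $\ord w=b$. The value semigroup of this branch contains every integer $\geq(e-1)(b-1)$, so its conductor ideal $\mathfrak{c}$ contains $t^b$ and $w^e$.

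The divisor $\Gamma$ is ample, hence connected. It is reduced and has one branch at each point, so it is integral. Let $B'$ be its normalization, and let $q'$ be the point over $o$. The genus of $B'$ is at most
\[
p_a(\Gamma)=1+n(h-1)+(n-1)\deg N\leq n(3h+r+b+1).
\]

\emph{Completeness.} Let $L=M\boxtimes\OO(\ell)$. We claim that pullback is an isomorphism
\begin{equation}\label{kunneth}
H^0(B,M)\otimes H^0(\PR^1,\OO(\ell))\longrightarrow H^0(B',L).
\end{equation}
Riemann--Roch gives $\deg M\leq h-1+r$, so $\deg(N\otimes M^{-1})\geq h+b+2$. Both factors of
\[
L(-\Gamma)=(M\otimes N^{-1})\boxtimes\OO(-e-2)
\]
have negative degree. By the K\"unneth formula its $H^0$ and $H^1$ vanish. Thus the left side of \eqref{kunneth} is $H^0(\Gamma,L)$.

To pass to $B'$, put $\delta=\dim\OO_{\Gamma,o}/\mathfrak{c}$. Since $\Gamma$ is Gorenstein, $\chi(B',L)=\chi(\Gamma,L)+\delta$, and $K_{B'}$ pushes forward to $\mathfrak{c}\,\omega_\Gamma$. By adjunction, $\omega_\Gamma\otimes L^{-1}$ is the restriction of
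\[
(K_B\otimes N\otimes M^{-1})\boxtimes\OO(e).
\]
The first factor has degree at least $3h+b$, so its sections have arbitrary expansions modulo $t^b$. The sections of the second factor have arbitrary expansions modulo $w^e$. As $\mathfrak{c}\supseteq(t^b,w^e)$, the conductor imposes $\delta$ independent conditions on $H^0(\Gamma,\omega_\Gamma\otimes L^{-1})$. By duality, $h^1(B',L)=h^1(\Gamma,L)-\delta$. Hence $h^0(B',L)=h^0(\Gamma,L)$, which proves the claim.

\emph{The line bundle.} The finite schemes $Z_j$ are contained in the smooth locus of $\Gamma$. They are therefore effective divisors on $B'$, disjoint from $q'$. Let $M'=L(-\sum_j Z_j)$.

By \eqref{kunneth}, a section of $L$ on $B'$ is uniquely of the form $\sum_i s_iP_i(w)$ with $\deg P_i\leq\ell$. On the line $\{x_j\}\times\PR^1$ this expression restricts to $s_j(x_j)P_j(w)$. So it vanishes on $Z_j$ exactly when $P_j$ is a combination of the $w^k$ with $k\in I_j$. The sections $s_{j,k}=s_jw^k$ with $k\in I_j$ thus form a basis of $H^0(B',M')$, and they have the required orders at $q'$.

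Finally, the points $(x_j,1)$ lie on $\Gamma$ and outside the $Z_j$. When each $I_j$ has one element, they complete this basis to a frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}(2)]
Choose distinct points $q,x_1,\ldots,x_\rho$ of $\PR^1$. The Lagrange interpolation basis of $H^0(\OO(\rho-1))$ gives a frame of type $(0,\ldots,0)$. Apply Lemma \ref{product} with $e=b=1$ and $\ell=d-1$, taking the $I_j$ to be the runs of $A$. The orders of the resulting basis are the elements of $A$, each taken once. The genus is at most $(d+2)(\rho+2)$.
\end{proof}

\subsection{Sets with few elements}
When $r$ is much smaller than $d$, we use the tower only for an interval of length $2r^2$, and then apply Lemma \ref{product} twice. The following lemma supplies the parameters.

\begin{lem}\label{hash}
There is an absolute constant $d_0$ with the following property. Suppose $d\geq\max\{d_0,r^6\}$, and let $a_1,\ldots,a_r\in\{0,\ldots,d-1\}$ be distinct. Then there are a prime $b\in[\sqrt d,2\sqrt d]$, an integer $e\in[1,b-1]$, and integers $c_1,\ldots,c_r\in[0,b-1]$ such that
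\[
ec_j\equiv a_j\pmod b,\qquad |c_i-c_j|\geq\lfloor b/r^2\rfloor\quad(i\neq j).
\]
\end{lem}

\begin{proof}
For large $d$, the interval $[\sqrt d,2\sqrt d]$ contains more than $d^{1/3}\geq r^2$ primes. Each nonzero difference $a_i-a_j$ is divisible by at most one of them. So one of these primes, $b$, divides none of the nonzero differences. Put $f=\lfloor b/r^2\rfloor\geq1$.

For $u\in\{1,\ldots,b-1\}$, let $c_j\in[0,b-1]$ be the residue of $ua_j$. For a given pair $i\neq j$, the inequality $|c_i-c_j|<f$ forces $u(a_i-a_j)$ to be congruent to one of $\pm1,\ldots,\pm(f-1)$. This excludes at most $2(f-1)$ values of $u$. All pairs together exclude at most $r(r-1)(f-1)<b-1$ values. Choose a remaining $u$, and let $e$ be its inverse modulo $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}(3)]
If $d<\max\{d_0,r^6\}$, then $\log_2 d=O(\log_2 2r)$ and part (1) suffices. Otherwise write $A=\{a_1,\ldots,a_r\}$, take $b$, $e$ and the $c_j$ from Lemma \ref{hash}, and put $f=\lfloor b/r^2\rfloor$.

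Write $c_j=fi_j+k_j$ with $0\leq k_j<f$. The $i_j$ are distinct, and $0\leq i_j<b/f<2r^2$. By Corollary \ref{dense} there is a frame of type $(i_j)$ in genus $O(r^2\log_2 2r)$. Apply Lemma \ref{product} with $(f,1,f-1)$ in place of $(e,b,\ell)$, and with $I_j=\{k_j\}$. This gives a frame of type $(c_j)$ in genus
\[
O(fr^2\log_22r)=O(b\log_22r).
\]

Next write $a_j+eb=ec_j+bk_j'$. The $k_j'$ are integers, and $0\leq k_j'\leq e+d/b\leq 2b$. Apply Lemma \ref{product} again, with $e$, $b$, $\ell=2b$ and $I_j=\{k'_j\}$. This gives a frame of type $(a_j+eb)$ on a pointed curve $(B,q)$ of genus
\[
O(b^2\log_22r)=O(d\log_22r).
\]
If $M$ is its line bundle, then $V_q(M(-eb\,q))=A$.
\end{proof}

\section{Double covers}\label{covers}

In \cite{Bul}, subcanonical points are obtained as ramification points of double covers. The even non-gaps of such a point are inherited from the base curve. We instead use covers that are unramified at the marked point, which allows a vanishing sequence to be carried over unchanged.

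\begin{thm}\label{transfer}
Let $M$ be a line bundle on a pointed curve $(B,q)$ of genus $h$, and suppose that $A=V_q(M)$ has $r\geq1$ elements. Then for every $g\geq 24h+12r-3$ the stratum $\scl_g(A)$ is nonempty, and
\[
\dim\scl_g(A)\geq g-20h-10r+4.
\]
\end{thm}

The first cover replaces $M$ by a theta characteristic. The second adds one section to it, with a single zero.

\subsection{From line bundles to theta characteristics}

\begin{prop}\label{theta}
Under the hypotheses of Theorem \ref{transfer}, there is a pointed curve $(B',q')$ of genus $4h+2r$ with theta characteristics $\theta_1,\theta_2$ such that
\[
V_{q'}(\theta_1)=A,\qquad V_{q'}(\theta_2)=\{0\},
\]
and with sections $\sigma_1\in H^0(\theta_1)$ and $\sigma_2\in H^0(\theta_2)$ that have no common zero.
\end{prop}

\begin{proof}
Write $K=K_B$. If $h^1(M)>0$, adding a general point to $M$ lowers $h^1$ and changes neither $H^0$ nor $V_q$. Repeating this, we obtain $M_1$ with $V_q(M_1)=A$ and $h^1(M_1)=0$. Its degree is $h-1+r$. Fix a nonzero section $s_1$ of $M_1$, and let $T$ be the finite set consisting of $q$ and the zeros of $s_1$.

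Consider the variety of pairs $(D_0,M_2)\in \operatorname{Sym}^{2r+2}B\times\Pic^h(B)$ satisfying
\[
M_1^2\otimes M_2^2\cong K^2(D_0).
\]
It is finite and \'etale over $\operatorname{Sym}^{2r+2}B$. Let $U$ be the open subset on which $H^0(M_2(-z))=0$ for all $z\in T$.

To see that $U$ is nonempty, take a general effective divisor $E$ of degree $r+1$, and put $D_0=2E$ and $M_2=K\otimes M_1^{-1}(E)$. The bundle $M_2(-z)$ has degree $h-1$, so
\[
h^0(M_2(-z))=h^0(M_1(z-E)).
\]
This is zero, because $h^0(M_1(z))=r+1$ and $E$ is general.

The image of $U$ in $\operatorname{Sym}^{2r+2}B$ is therefore open and dense. Choose $(D_0,M_2)\in U$ with $D_0$ reduced and not containing $q$. Then $h^0(M_2)=1$ and $h^1(M_2)=0$, and a nonzero section $s_2$ of $M_2$ vanishes nowhere on $T$.

Let $N$ be any line bundle of degree $2h+2r+1$. For $i=1,2$ the bundle $K\otimes N\otimes M_i^{-2}$ has degree at least $2h+1$. Choose a general divisor $D_i$ in its linear system. Then $D_0+D_1+D_2$ is a reduced divisor in $|N^2|$ that avoids $q$, and $D_1$ and $D_2$ avoid the zeros of $s_1$ and $s_2$.

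Let $\pi\colon B'\to B$ be the double cover with this branch divisor and with $\pi_*\OO_{B'}=\OO_B\oplus N^{-1}$. We have $K_{B'}=\pi^*(K\otimes N)$, so $B'$ has genus $4h+2r$. Let $R_i$ be the reduced preimage of $D_i$, and put
\[
\theta_i=(\pi^*M_i)(R_i)\qquad(i=1,2).
\]
Then $\theta_i^2=\pi^*(M_i^2(D_i))\cong K_{B'}$. Splitting into invariant and anti-invariant parts gives $\pi_*\OO_{B'}(R_i)=\OO_B\oplus N^{-1}(D_i)$, and therefore
\[
\pi_*\theta_i\cong M_i\oplus(K\otimes M_i^{-1}).
\]
The second summand has no sections, so every section of $\theta_i$ is pulled back from $M_i$.

Let $q'$ be a point over $q$. Since $\pi$ is unramified at $q'$, we have $V_{q'}(\theta_i)=V_q(M_i)$. The section $\sigma_i$ given by $s_i$ has divisor $\pi^*(\operatorname{div}s_i)+R_i$, and these two divisors are disjoint.
\end{proof}

\subsection{From theta characteristics to subcanonical points}

\begin{prop}\label{spectral}
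Let $(B,q)$ be a pointed curve of genus $h\geq2$. Let $\theta_1,\theta_2$ be theta characteristics on $B$ with $V_q(\theta_1)=A$ and $V_q(\theta_2)=\{0\}$, and suppose that they have sections $\sigma_1,\sigma_2$ with no common zero. Then for every $g\geq 6h-3$ there are a double cover $C\to B$ and a point $p$ over $q$ with $(C,p)\in\scl_g(A)$. Moreover $\dim\scl_g(A)\geq g-5h+4$.
\end{prop}

\begin{proof}
Put $n=g-1$ and $K=K_B$, and fix isomorphisms $\theta_i^2\cong K$. Since $\theta_i$ has positive degree, both $\sigma_i$ are nonzero, and so $\sigma_2(q)\neq0$. After scaling $\sigma_1$, we may assume that the differential $\sigma_1^2+\sigma_2^2$ does not vanish at $q$.

Let $\pi\colon W\to B$ be the ruled surface with $\pi_*\OO_W(1)=\theta_1\oplus\theta_2$. Let $X_i\in H^0(\OO_W(1)\otimes\pi^*\theta_i^{-1})$ be its fiber coordinates. The zero loci $\Sigma$ and $\Sigma'$ of
\[
\sigma=\sigma_1X_1+\sigma_2X_2\qquad\text{and}\qquad\sigma'=\sigma_2X_1-\sigma_1X_2
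\]
are sections of $\pi$. They meet the fiber over $q$ in two distinct points $p$ and $p'$. Note that $\sigma$ is a section of $\OO_W(1)$. We look for a curve in $W$ that meets $\Sigma$ only at $p$.

\emph{The curve.} Set
\[
N_1=K^{-1}(nq),\quad N_2=(\theta_1\otimes\theta_2)^{-1}(nq),\quad J=(K\otimes\theta_1\otimes\theta_2)^{-1}(nq).
\]
The sections $\sigma_2^2-\sigma_1^2$ and $2\sigma_1\sigma_2$ have no common zero. So there is an exact sequence
\[
0\longrightarrow J\longrightarrow N_1\oplus N_2\longrightarrow\OO_B(nq)\longrightarrow0,
\]
with maps $\varphi\mapsto(2\sigma_1\sigma_2\varphi,\ (\sigma_1^2-\sigma_2^2)\varphi)$ and $(u,v)\mapsto u(\sigma_2^2-\sigma_1^2)+2v\sigma_1\sigma_2$.

The degree of $J$ is $n-4h+4\geq2h$. Hence $J$ is globally generated, $H^1(J)=0$, and $h^0(J)=g-5h+4$. Let $\tau$ be a section of $\OO_B(nq)$ with divisor $nq$. The solutions $(u,v)\in H^0(N_1)\oplus H^0(N_2)$ of
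\begin{equation}\label{bezout}
u(\sigma_2^2-\sigma_1^2)+2v\sigma_1\sigma_2=\tau
\end{equation}
then form a nonempty affine space under $H^0(J)$. For a general solution, let $C\subset W$ be the zero scheme of
\[
F=u(X_1^2-X_2^2)-2vX_1X_2\ \in\ H^0\big(\OO_W(2)\otimes\pi^*K^{-2}(nq)\big).
\]

Substituting $(\sigma_2,-\sigma_1)$ or $(\sigma_1,\sigma_2)$ for $(X_1,X_2)$ turns $F$ into $\tau$ or $-\tau$. Therefore
\begin{equation}\label{contact}
C\cdot\Sigma=np,\qquad C\cdot\Sigma'=np'.
\end{equation}
Changing the solution by $\varphi\in H^0(J)$ adds $2\varphi\sigma\sigma'$ to $F$. So the only base points of our system of curves are $p$ and $p'$. If $\varphi(q)\neq0$, the divisor of $\varphi\sigma\sigma'$ is smooth at both of them. By Bertini's theorem, $C$ is smooth.

We have $K_W=\OO_W(-2)\otimes\pi^*(K\otimes\theta_1\otimes\theta_2)$. It follows that $\pi_*\OO_W(-C)=0$ and $R^1\pi_*\OO_W(-C)\cong N_2^{-1}$. The latter has negative degree, so $H^1(\OO_W(-C))=0$ and $C$ is connected. Thus $C$ is irreducible, contains no fiber, and is a double cover of $B$. Adjunction gives $K_C\cong\pi^*(K\otimes N_2)$, which has degree $2n$. So $C$ has genus $g$.

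\emph{The point $p$ is subcanonical.} Let $L=\OO_W(1)|_C$. By \eqref{contact}, the section $\sigma$ of $L$ has divisor $(g-1)p$. We must show that $L^2\cong K_C$. By the Riemann--Hurwitz formula, it suffices to show that the section $X_1^2+X_2^2$ of $L^2\otimes\pi^*K^{-1}$ cuts out the ramification divisor of $C\to B$.

This is a local question on $B$. Choose local generators of $\theta_1$ and $\theta_2$ with the same square, and put $X_\pm=X_1\pm iX_2$ and $c_\pm=(u\pm iv)/2$. Then
\[
F=c_+X_+^2+c_-X_-^2,\qquad X_1^2+X_2^2=X_+X_-.
\]
In the chart with coordinate $z=X_+/X_-$, the curve has equation $c_+z^2+c_-=0$. The function $c_+$ does not vanish at any point of $C$ in this chart, since otherwise $c_-$ would vanish too and $C$ would contain a fiber. The ramification divisor is cut out by the derivative $2c_+z$, hence by $z$, and hence by $X_+X_-$. The other chart is symmetric. This proves $L^2\cong K_C$.

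\emph{The gap sequence.} The bundle $\OO_W(1)(-C)$ has degree $-1$ on the fibers of $\pi$. So $\pi_*L=\theta_1\oplus\theta_2$, and
\[
H^0(C,L)=H^0(\theta_1)X_1\oplus H^0(\theta_2)X_2
\]
has dimension $\#A+1$. The cover is unramified at $p$, because $p$ and $p'$ are distinct points of $C$ over $q$. Also $X_1(p)\neq0$, because $\sigma_2(q)\neq0$. The sections in $H^0(\theta_1)X_1$ therefore vanish at $p$ to the orders in $A$. These orders are at most $\deg\theta_1=h-1$, while $\sigma$ has order $g-1$. Hence $V_p(L)=A\cup\{g-1\}$, and $(C,p)\in\scl_g(A)$ by \eqref{criterion}.

\emph{The dimension.} It remains to see that a given pointed curve $(C,p)$ comes from only finitely many solutions of \eqref{bezout}. By the theorem of de Franchis, there are finitely many nonconstant maps $\pi\colon C\to B$. Fix one of them.

The embedding of $C$ in $W$ is determined by an isomorphism $\pi_*\OO_C(np)\cong\theta_1\oplus\theta_2$ that carries a section with divisor $np$ to a multiple of $\sigma$. The bundles $\theta_1$ and $\theta_2$ are not isomorphic, since otherwise $\sigma_1$ and $\sigma_2$ would be proportional and would have a common zero. As they have the same degree, every automorphism of $\theta_1\oplus\theta_2$ is diagonal. One that preserves the line spanned by $\sigma$ is then scalar. So the curve $C\subset W$ is determined. This determines $F$ up to a scalar, and the scalar is fixed by \eqref{bezout}. We conclude that $\dim\scl_g(A)\geq h^0(J)=g-5h+4$.
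\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Apply Proposition \ref{spectral} to the curve of genus $4h+2r\geq2$ given by Proposition \ref{theta}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By parts (2) and (3) of Theorem \ref{complete}, we have $A=V_q(M)$ on a curve of genus $h\leq c_0\kappa(A)$, where $c_0$ is an absolute constant. Since $r\leq d\leq\kappa(A)$, Theorem \ref{transfer} gives (1) with $c=24c_0+12$.

For (2), use part (1) of Theorem \ref{complete} instead. Then
\[
24h+12r-3\leq48d\log_2d+12d+21\leq48d\log_22d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{semigroups}]
The gaps of the semigroup are $G_g(A)$ for some $A$. If $A$ is empty, these are the gaps at a general point of the odd component, by \cite{Bul}. Otherwise $d=g-m\leq g/(48\log_2g)$. In particular $2d\leq g$, so $48d\log_22d\leq g$ and Theorem \ref{main}(2) applies.
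\end{proof}

\section{Examples and consequences}\label{examples}

The following table lists three families. The first two come from Theorem \ref{complete}(2) and Theorem \ref{transfer}, and the third from Theorem \ref{main}(2). An exponent denotes a repeated entry.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$A$ & ramification sequence & weight & occurs for\\ \hline
$\{d-1\}$ & $0,\ldots,0,1^{d-1},d,g-1$ & $g+2d-2$ & $g\geq72d+153$\\
$\{0,\ldots,d-1\}$ & $0,\ldots,0,d^{\,d},g-1$ & $g-1+d^2$ & $g\geq84d+141$\\
arbitrary & that of $G_g(A)$ & $g-1+\sum(2a+1)$ & $g\geq48d\log_22d$\\ \hline
\end{tabular}
\end{center}

For $d=2$, the first two rows continue to all large genera the sequences $0,0,0,1,2,5$ and $0,0,0,2,2,5$, which \cite{Bul} finds in genus $6$ on bielliptic curves and on plane quintics. In the second row $d$ may be as large as $(g-141)/84$. The weight is then of order $g^2$, although $\mathcal{M}_{g,1}$ has dimension only $3g-2$.

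\subsection{The number of strata}

\begin{cor}
Suppose that $k=\lfloor g/(48\log_2g)\rfloor\geq1$. Then at least $2^{k-1}$ different gap sequences occur on each of the two non-hyperelliptic components of $\scl_g$.
\end{cor}

\begin{proof}
By Theorem \ref{main}(2), and by \cite{Bul} for the empty set, $\scl_g(A)$ is nonempty for all $A\subseteq\{0,\ldots,k-1\}$. The first positive non-gap is at least $g-k>2$, so these points are not hyperelliptic Weierstrass points. Their parity is that of $\#A+1$, and half of the sets $A$ give each parity.
\end{proof}

\subsection{Changing the genus}

\begin{cor}\label{stable}
If $\scl_{g_0}(A)$ is nonempty, then $\scl_g(A)$ is nonempty for every $g\geq30g_0$.
\end{cor}

\begin{proof}
By \cite{Bul} we may assume that $A\neq\emptyset$. Take $(C,p)\in\scl_{g_0}(A)$, let $L=\OO_C((g_0-1)p)$, and choose a point $y\neq p$. The section of $L$ with divisor $(g_0-1)p$ has the largest order at $p$ and does not vanish at $y$. Subtracting multiples of it from the other sections shows that $V_p(L(-y))=A$. Clifford's theorem gives $r\leq(g_0-1)/2$, so $24g_0+12r-3\leq30g_0$. Now apply Theorem \ref{transfer}.
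\end{proof}

\begin{Rem}
Let $\gamma(A)$ be the least genus of a curve carrying a complete linear series with vanishing sequence $A$. The proof of Corollary \ref{stable} shows that $\scl_g(A)$ is empty for $g<\max\{\gamma(A),2r\}$. Theorem \ref{transfer} shows that it is nonempty for $g\geq24\gamma(A)+12r-3$. So the reduction in Section \ref{covers} loses only a constant factor. In particular, the logarithm in Theorem \ref{main} can be removed if and only if $\gamma(A)=O(d)$ for all $A$. We leave this question open.
\end{Rem}

\end{document}
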